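# The Wiener–Hopf factors of meromorphic Lévy processes by a sign argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuznetsov determined the law of the supremum, at an exponential time, of a Lévy process whose Lévy density is a series of exponentials on each half-line. We give a short direct proof of his theorem. A first-passage identity and a count of signs place the supremum, in stochastic order, between two finite sums of independent variables, and the two bounds have the same limit. The proof uses neither representation theorems for meromorphic functions nor the Wiener–Hopf theorem. It also allows arbitrary negative jumps.

## 1. The theorem

Let $X$ be a real Lévy process with $X_0=0$ and Lévy measure $\Pi$. Fix $q>0$, let $\mathrm e_q$ be an independent exponential time of rate $q$, and put
$$
S=\sup_{t\le \mathrm e_q}X_t,\qquad I=\inf_{t\le \mathrm e_q}X_t .
$$
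Assume that
$$
\Pi((y,\infty))=\sum_{k\ge1}a_ke^{-\rho_ky},\qquad y>0, \tag{1}
$$
where $a_k>0$, $0<\rho_1<\rho_2<\cdots\to\infty$ and $\sum a_k\rho_k^{-2}<\infty$. The drift, the Gaussian part and the negative jumps are arbitrary.

By the Lévy–Khintchine formula, $\mathbb E e^{zX_t}=e^{t\phi(z)}$ for $0\le z<\rho_1$, where
$$
\phi(z)=\tfrac12\sigma^2z^2+\mu z+\int_{(-\infty,0)}\bigl(e^{zy}-1-zy\mathbf 1_{\{y>-1\}}\bigr)\Pi(dy)+\sum_{k\ge1}\frac{a_kz^2}{\rho_k(\rho_k-z)} .
$$
This formula defines a holomorphic function on the connected open set
$$
D=\{\operatorname{Re}z>0\}\setminus\{\rho_1,\rho_2,\dots\}.
$$
On the real axis, $\phi(0+)=0$, $\phi(\rho_k-)=+\infty$ and $\phi(\rho_k+)=-\infty$. By the intermediate value theorem we can choose solutions $\zeta_n$ of $\phi(z)=q$ with
$$
0<\zeta_1<\rho_1<\zeta_2<\rho_2<\cdots. \tag{2}
$$

**Theorem.** *For $\operatorname{Re}z\ge0$,*
$$
\mathbb E e^{-zS}=\prod_{n\ge1}\frac{1+z/\rho_n}{1+z/\zeta_n}, \tag{3}
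$$
*and the product converges absolutely. The law of $S$ is given by*
$$
\mathbb P(S=0)=c_0,\qquad \frac{d}{dx}\mathbb P(S\le x)=\sum_{n\ge1}c_n\zeta_ne^{-\zeta_nx}\quad(x>0), \tag{4}
$$
*where*
$$
c_0=\lim_{N\to\infty}\prod_{k=1}^N\frac{\zeta_k}{\rho_k},\qquad
c_n=\Bigl(1-\frac{\zeta_n}{\rho_n}\Bigr)\prod_{k\ne n}\frac{1-\zeta_n/\rho_k}{1-\zeta_n/\zeta_k}. \tag{5}
$$
*Moreover $c_0\ge0$, $c_n>0$ for $n\ge1$, and $\sum_{n\ge0}c_n=1$.*

*If $-X$ also satisfies (1), with rates $\hat\rho_n$ and corresponding roots $\hat\zeta_n$, then the same statements hold for $-I$ with $(\hat\rho_n,\hat\zeta_n)$ in place of $(\rho_n,\zeta_n)$.*

The case in which both $X$ and $-X$ satisfy (1) is Theorem 1 of Kuznetsov [8]. Such processes are called *meromorphic*. In [8] all the $c_n$ are called positive. For $c_0$ this must be read as nonnegative, as in [9, Lemma 1], since $c_0=0$ when $\sigma>0$.

## 2. Earlier proofs and what is new

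Kuznetsov's proof has three stages.

1. It factorizes $q-\phi$ in the whole complex plane. This uses two representation theorems for real meromorphic functions preserving the upper half-plane: Chebotarev's partial fraction theorem and the infinite product theorem in Levin's book.
2. It applies both theorems again to expand each factor in partial fractions.
3. It identifies the factors with the transforms of $S$ and $I$. This uses the infinite divisibility of mixtures of exponential laws and the uniqueness of the Wiener–Hopf factorization.

Kuznetsov, Kyprianou and Pardo [9] use the same tools. The result can also be approached through the theory of completely monotone jumps of Rogers [13] and Kwaśnicki [10]. That theory rests on integral representations of Nevanlinna–Pick functions together with the general Wiener–Hopf factorization. For a finite sum in (1) and arbitrary jumps on the other side, the result is due to Mordecki [12]. Lewis and Mordecki [11] treat jumps with any rational transform.

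We start instead from a method familiar for finitely many exponentials [7, 1, 3]. There, lack of memory and a Wald-type identity give a finite linear system for the law of the overshoot, and one solves the system. Analytic continuation of Wald's identity is also classical; see [6]. Under (1) the system is infinite.

**The new step is to avoid solving this system.** Its unknowns are nonnegative, so its first $N$ equations already give an upper and a lower bound for $\mathbb P(S>x)$. These bounds meet as $N\to\infty$. I have not found this argument, or the pair of bounds (9) for general $N$, in the literature.

For $N=1$ the bounds are of the classical Lundberg type. The use of signs is in the spirit of the Chebyshev–Markov inequalities [5]. The sums $T_N$ below have been used for simulation, as a consequence of Kuznetsov's theorem [4].

Besides elementary facts about Laplace transforms, the proof uses the strong Markov property, the identity theorem for holomorphic functions, and the compensation formula [2, §O.5]. The last states that, for nonnegative predictable $H$,
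$$
\mathbb E\sum_{t:\,\Delta X_t\ne0}H(t,\Delta X_t)=\mathbb E\int_0^\infty\!\!\int_{\mathbb R} H(t,u)\,\Pi(du)\,dt .
$$

## 3. Proof

### Step 1. A linear system with nonnegative unknowns

Set $\rho_\infty=\infty$ and $z/\infty=0$. The index $k=\infty$ will account for passage with zero overshoot.

**Lemma 1.** *For each $x>0$ there are numbers $p_k\ge0$, $1\le k\le\infty$, such that*
$$
\sum_{1\le k\le\infty}p_k=\mathbb P(S>x),\qquad
\sum_{1\le k\le\infty}\frac{p_k}{1-\zeta_n/\rho_k}=e^{-\zeta_nx}\quad(n\ge1). \tag{6}
$$

*Proof.* Let $\tau=\inf\{t:X_t>x\}$, so that $\mathbb P(S>x)=\mathbb E e^{-q\tau}$. Expressions containing $e^{-q\tau}$ are taken to be zero when $\tau=\infty$. Put
$$
V(z)=\mathbb E\int_0^\tau e^{-qt+z(X_t-x)}\,dt .
$$
Since $X_t\le x$ for $t<\tau$, this is the Laplace transform of a finite measure on $[0,\infty)$. It is therefore holomorphic for $\operatorname{Re}z>0$.

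For $y>0$, apply the compensation formula with $H(t,u)=e^{-qt}\mathbf 1_{\{t\le\tau,\ X_{t-}+u>x+y\}}$. By (1),
$$
\mathbb E\bigl[e^{-q\tau};X_\tau-x>y\bigr]
=\mathbb E\int_0^\tau e^{-qt}\,\Pi\bigl((x+y-X_t,\infty)\bigr)\,dt
=\sum_{k\ge1}a_kV(\rho_k)\,e^{-\rho_ky}.
$$
Thus the measure $\mathbb E[e^{-q\tau};X_\tau-x\in dy]$ is a mixture of exponential laws of rates $\rho_k$, with weights $p_k=a_kV(\rho_k)\ge0$, plus an atom $p_\infty\ge0$ at zero. Its total mass gives the first identity in (6).

Now take $z\in(0,\rho_1)$ so small that $\phi(z)<q$. Then
$$
\mathbb E\int_0^\infty e^{-qt+z(X_t-x)}\,dt=\frac{e^{-zx}}{q-\phi(z)}.
$$
Splitting the integral at $\tau$ and using the strong Markov property gives
$$
\frac{e^{-zx}}{q-\phi(z)}=V(z)+\frac{\mathbb E\,e^{-q\tau+z(X_\tau-x)}}{q-\phi(z)} .
$$
Inserting the law of the overshoot, we obtain
$$
e^{-zx}=(q-\phi(z))V(z)+\sum_{1\le k\le\infty}\frac{p_k}{1-z/\rho_k}. \tag{7}
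$$
The series converges absolutely and locally uniformly on $D$, because $\sum p_k\le1$ and $\rho_k\to\infty$. By the identity theorem, (7) holds throughout $D$. Put $z=\zeta_n$. ∎

### Step 2. Two bounds

Take independent random variables $\eta_1,B_1,\eta_2,B_2,\dots$, where $\eta_n$ is exponential with rate $\zeta_n$, and $B_n\in\{0,1\}$ with $\mathbb P(B_n=0)=\zeta_n/\rho_n$. Define
$$
T_N=\sum_{n=1}^NB_n\eta_n,\qquad U_N=\sum_{n=1}^{N-1}B_n\eta_n+\eta_N .
$$
Their Laplace transforms are the rational functions
$$
\mathbb Ee^{-zT_N}=f_N(z):=\frac{\prod_{n\le N}(1+z/\rho_n)}{\prod_{n\le N}(1+z/\zeta_n)},\qquad
\mathbb Ee^{-zU_N}=g_N(z):=\frac{\prod_{n<N}(1+z/\rho_n)}{\prod_{n\le N}(1+z/\zeta_n)}. \tag{8}
$$

**Lemma 2.** *For all $N\ge1$ and $x>0$,*
$$
\mathbb P(T_N>x)\le\mathbb P(S>x)\le\mathbb P(U_N>x). \tag{9}
$$

*Proof.* Let $(W,R)$ be either $(T_N,f_N)$ or $(U_N,g_N)$. Finite partial fractions and uniqueness of Laplace transforms give real numbers $b_0,\dots,b_N$ with
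$$
R(z)=b_0+\sum_{n=1}^N\frac{b_n}{1+z/\zeta_n},\qquad
\mathbb P(W>x)=\sum_{n=1}^Nb_ne^{-\zeta_nx}\quad(x\ge0). \tag{10}
$$
Write $R(-\infty)=b_0$. Since $R(0)=1$, we have
$$
1-R(-\rho_k)=\sum_{n=1}^N\frac{b_n}{1-\zeta_n/\rho_k},\qquad 1\le k\le\infty .
$$
Multiply the equation for $\zeta_n$ in (6) by $b_n$, sum over $n\le N$, and subtract the result from the first identity in (6). This gives
$$
\mathbb P(S>x)-\mathbb P(W>x)=\sum_{1\le k\le\infty}p_k\,R(-\rho_k). \tag{11}
$$
The signs of the terms can be read from (2) and (8).

* **For $R=f_N$.** The value $f_N(-\rho_k)$ is zero if $k\le N$. If $N<k<\infty$, all $2N$ linear factors are negative, so it is positive. Finally, $f_N(-\infty)=\prod_{n\le N}\zeta_n/\rho_n>0$.
* **For $R=g_N$.** The value $g_N(-\rho_k)$ is zero if $k<N$ or $k=\infty$. If $N\le k<\infty$, all $2N-1$ linear factors are negative, so it is negative.

Since $p_k\ge0$, (11) proves both inequalities. ∎

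### Step 3. Let $N\to\infty$

The sums $T_N$ increase to $T=\sum_{n\ge1}B_n\eta_n$. By (2),
$$
\mathbb ET=\sum_{n\ge1}\Bigl(\frac1{\zeta_n}-\frac1{\rho_n}\Bigr)\le\sum_{n\ge1}\Bigl(\frac1{\zeta_n}-\frac1{\zeta_{n+1}}\Bigr)=\frac1{\zeta_1}. \tag{12}
$$
So $T$ is finite almost surely, and $f_N(z)\to\mathbb Ee^{-zT}$ for $\operatorname{Re}z\ge0$. The product in (3) converges absolutely, since its $n$th factor $\mathbb Ee^{-zB_n\eta_n}$ differs from $1$ by at most $|z|\,\mathbb E[B_n\eta_n]$.

For real $z>0$, Lemma 2 gives
$$
\frac{f_N(z)}{1+z/\rho_N}=g_N(z)\le\mathbb Ee^{-zS}\le f_N(z).
$$
Since $\rho_N\to\infty$, both bounds tend to $\mathbb Ee^{-zT}$. Hence $S$ has the same law as $T$. This proves (3), and also
$$
\mathbb P(S=0)=\mathbb P(B_n=0\text{ for all }n)=c_0 .
$$

It remains to find the density. For $R=f_N$ and $1\le n\le N$, the coefficient $b_n$ in (10) is
$$
c_{n,N}=\Bigl(1-\frac{\zeta_n}{\rho_n}\Bigr)\prod_{\substack{k\le N\\k\ne n}}\frac{1-\zeta_n/\rho_k}{1-\zeta_n/\zeta_k}.
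$$
Put $c_{n,N}=0$ for $n>N$. By (2), the first factor and the quotients with $k<n$ are positive, and the quotients with $k>n$ exceed $1$. Thus $c_{n,N}$ increases with $N$ to the product $c_n\in(0,\infty]$ in (5). By monotone convergence,
$$
\mathbb P(S>x)=\lim_{N\to\infty}\mathbb P(T_N>x)=\sum_{n\ge1}c_ne^{-\zeta_nx},\qquad x\ge0 .
$$
Taking $x=0$ shows that every $c_n$ is finite and that $\sum_{n\ge0}c_n=1$. Since $\zeta_ne^{-\zeta_nx}\le1/x$, the series can be differentiated term by term on $(0,\infty)$. This gives (4).

The statements about $-I$ follow by applying the result to $-X$. The theorem is proved. ∎

## 4. Remarks

**The roots.** The proof uses only the existence of one root in each interval of (2). It needs no information about other real or complex roots, multiplicities, or the growth of $\phi$. Uniqueness in each interval follows afterwards, because changing a single $\zeta_n$ would change the value of $\mathbb ES=\mathbb ET$ in (12).

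**The factorization of $q-\phi$.** In the meromorphic case, the global factorization with which [8] begins becomes a corollary. Insert the two products into the general identity $q/(q-\phi(z))=\mathbb Ee^{zS}\,\mathbb Ee^{zI}$, valid for $z\in i\mathbb R$ [2, Chapter VI]. By (12) the products converge locally uniformly away from their poles, so analytic continuation gives
$$
\frac q{q-\phi(z)}=\prod_{n\ge1}\frac{1-z/\rho_n}{1-z/\zeta_n}\;\prod_{n\ge1}\frac{1+z/\hat\rho_n}{1+z/\hat\zeta_n}
$$
as meromorphic functions on $\mathbb C$.

## References

1. S. Asmussen, F. Avram and M. R. Pistorius, Russian and American put options under exponential phase-type Lévy models, *Stochastic Process. Appl.* 109 (2004), 79–111.
2. J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.
3. N. Cai, On first passage times of a hyper-exponential jump diffusion process, *Oper. Res. Lett.* 37 (2009), 127–134.
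4. A. Ferreiro-Castilla and K. van Schaik, Applying the Wiener–Hopf Monte Carlo simulation technique for Lévy processes to path functionals, *J. Appl. Probab.* 52 (2015); arXiv:1306.3923.
5. S. Karlin and W. J. Studden, *Tchebycheff Systems: With Applications in Analysis and Statistics*, Interscience, 1966.
6. J. H. B. Kemperman, *The Passage Problem for a Stationary Markov Chain*, University of Chicago Press, 1961.
7. S. G. Kou and H. Wang, First passage times of a jump diffusion process, *Adv. Appl. Probab.* 35 (2003), 504–531.
8. A. Kuznetsov, Wiener–Hopf factorization for a family of Lévy processes related to theta functions, *J. Appl. Probab.* 47 (2010), 1023–1033; arXiv:1201.5867.
9. A. Kuznetsov, A. E. Kyprianou and J. C. Pardo, Meromorphic Lévy processes and their fluctuation identities, *Ann. Appl. Probab.* 22 (2012), 1101–1135; arXiv:1004.4671.
10. M. Kwaśnicki, Fluctuation theory for Lévy processes with completely monotone jumps, *Electron. J. Probab.* 24 (2019); arXiv:1811.06617.
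11. A. L. Lewis and E. Mordecki, Wiener–Hopf factorization for Lévy processes having positive jumps with rational transforms, *J. Appl. Probab.* 45 (2008), 118–134.
12. E. Mordecki, Ruin probabilities for Lévy processes with mixed-exponential negative jumps, *Theory Probab. Appl.* 48 (2004), 170–176.
13. L. C. G. Rogers, Wiener–Hopf factorization of diffusions and Lévy processes, *Proc. London Math. Soc.* (3) 47 (1983), 177–191.
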